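# Merging independent e-values optimally, and an exact pivot for the mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weighted averages are the only admissible way of merging arbitrary e-values. We show how to merge *independent* e-values optimally. We give an explicit, symmetric, admissible merging function whose level-$\alpha$ test is uniformly most powerful up to $O(1/n)$ against i.i.d. alternatives satisfying second- and fourth-moment bounds. The benchmark is the Neyman–Pearson test that knows the alternative, and against it the rate $1/n$ is optimal. Every martingale-valid test loses at least order $(\log n)/n$ in the worst case, and Gaffke's test loses at least order $n^{-1/2}$. For data in $[0,1]$, the same formula gives a confidence interval for the mean whose coverage is *exactly* $1-\alpha$, for every sample size and every distribution with mean in $(0,1)$, and which is asymptotically equivalent to Student's interval. Finally, we show that betting strategies are exponentially far from forming a complete class of merging functions for independent e-values.

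## 1. The problem and previous results

An *e-variable* is a nonnegative random variable with mean at most 1. E-variables $E_1,\dots,E_n$ are *co-valid* if $\mathbb E[E_k\mid E_i,\ i\ne k]\le1$ for all $k$ [7]. They are *sequential* if $\mathbb E[E_k\mid E_1,\dots,E_{k-1}]\le1$ for all $k$. Independent e-variables are co-valid, and co-valid ones are sequential.

A *merging function* for one of these classes is a Borel map $F:[0,\infty)^n\to[0,\infty)$ that turns every vector in the class into an e-variable. It is *admissible* if no other merging function is pointwise at least as large. As in [14], we do not require $F$ to be increasing. A *test* is a Borel map $\psi$ into $[0,1]$, giving the probability of rejection. It is *valid at level $\alpha$* for a class if $\mathbb E\psi\le\alpha$ throughout the class.

Wang [15], extending Vovk and Wang [13], proved that under arbitrary dependence the admissible increasing merging functions are the weighted averages of $1,e_1,\dots,e_n$. For sequential e-variables, the admissible merging functions are the final wealths of martingale betting strategies [14]. The independent case was left open in [14]. Testing with independent e-values is the classical problem of testing the mean of nonnegative data. The best results known to me are the following.

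- Vlassis and Thomas [12] proved that Gaffke's statistic [2] is a valid p-value under independence. Ming, Ramdas, Shen, Wang and Waudby-Smith [6] showed that it is inadmissible. They also showed that its confidence interval is first-order efficient in the Gaussian, moderate-deviation and large-deviation regimes.
- Valid intervals for a bounded mean with the Gaussian limiting width go back to Romano and Wolf [10]. Martinez-Taboada and Ramdas [5] attain this width by martingale betting, improving on [16].
- Zhu and Duchi [17] develop a leave-one-out duality for finite-sample mean tests and prove asymptotic optimality results.
- Hoeffding [4] showed that a symmetric test with size exactly $\alpha$ under all i.i.d. laws with a given mean must have the leave-one-out form (1) below, with stakes of either sign. For unbounded data no nontrivial such test exists. For data in $[0,1]$, random rounding to $\{0,1\}$ gives exact size, but it inflates the variance to $\mu(1-\mu)$.

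To my knowledge, the known efficiency results are all first order, and the known efficient intervals guarantee only coverage *at least* $1-\alpha$. First-order efficiency does not distinguish among the leading methods. This paper determines the optimal rate of approach to the Neyman–Pearson bound, attains it, proves that Gaffke's test and martingale tests cannot attain it, and obtains exact coverage.

The new results are Theorems 1, 3, 4 and 5. I have seen only part of [17]. The stakes used below and Theorem 2 may overlap with that paper, and I claim no priority for them.

## 2. Construction and results

Throughout, $n\ge2$, $\Phi$ is the standard normal distribution function, and $z=z_\alpha=\Phi^{-1}(1-\alpha)$. We write $x_\pm=\max(\pm x,0)$.

A *leave-one-out bet* is a nonnegative function of the form

$$
c+\sum_{k=1}^n h_k\,(e_k-1), \tag{1}
$$

where the stake $h_k\ge0$ depends only on $(e_i)_{i\ne k}$. We call $c$ its initial capital. Weighted averages and martingale strategies have this form, even when the e-values are read in an adaptively chosen order.

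For $u\in\mathbb R^n$, put

$$
\Pi(t)=\prod_{i=1}^n(1+tu_i),\qquad \Pi_k(t)=\prod_{i\ne k}(1+tu_i).
$$

For $a,b>0$, $u\in[-a,b]^n$ and $\alpha\in[0,1]$, define

$$
A_k=\int_0^{1/a}\Pi_k(t)\,dt,\qquad B_k=\int_{-1/b}^0\Pi_k(t)\,dt,
$$

$$
T^{a,b}_\alpha(u)=\alpha+\sum_{k=1}^n u_k\min\{\alpha A_k,\ (1-\alpha)B_k\}. \tag{2}
$$

For unbounded $u\in[-a,\infty)^n$ and $\alpha\in(0,1)$, define $G^a_\alpha(u)$ by the same formula, with $B_k$ replaced by

$$
B_k^*=\int_{-1/b_k}^0\Pi_k(t)\,dt,\qquad b_k=\max_{i\ne k}(u_i)_+ .
$$

Here $B_k^*=\infty$ if $b_k=0$. Both functions are symmetric in $u$. They are unchanged when $u,a,b$ are multiplied by the same positive number, and they can be evaluated in $O(n^2)$ arithmetic operations.

For $a=1$, the integral $A_k$ is the wealth of Cover's universal portfolio [1] on the other observations. The minimum in (2) imitates Stein's method [11]. If $\Pi_k(t)$ is replaced by $e^{tW-t^2/2}$ and the limits of integration by $\pm\infty$, the minimum becomes the bounded solution of $Wh(W)-h'(W)=\mathbf 1\{W>z\}-\alpha$.

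### An exact pivot for a bounded mean

For $x\in[0,1]^n$ and $\mu\in(0,1)$, write $T_\alpha(x;\mu)=T_\alpha^{\mu,1-\mu}(x_1-\mu,\dots,x_n-\mu)$.

**Theorem 1.**

(i) The map $\alpha\mapsto T_\alpha(x;\mu)$ is continuous and nondecreasing, with $T_0=0$ and $T_1=1$. The map $\mu\mapsto T_\alpha(x;\mu)$ is continuous and nonincreasing.

(ii) Let $X_1,\dots,X_n\in[0,1]$ be independent with mean $\mu\in(0,1)$. More generally, assume only that $\mathbb E[X_k\mid X_i,\ i\ne k]=\mu$. Let $U$ be an independent uniform variable on $(0,1)$, and put

$$
p=\inf\{\alpha:T_\alpha(X;\mu)\ge U\},\qquad \ell_\alpha=\sup\{m\in(0,1):T_\alpha(X;m)>U\},
$$

with $\sup\emptyset=0$. Then $p$ is exactly uniform, and for every $\alpha\in(0,1)$,

$$
\mathbb P(\ell_\alpha>\mu)=\alpha,\qquad \mathbb P(\ell_{\alpha/2}\le\mu<\ell_{1-\alpha/2})=1-\alpha .
$$

(iii) For i.i.d. data with variance $\sigma^2>0$, we have $\ell_\alpha=\bar X_n-z_\alpha\sigma/\sqrt n+o_{\mathbb P}(n^{-1/2})$.

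### The merging function

For $e\in[0,\infty)^n$, write $u_i=e_i-1$ and

$$
G_\alpha(e)=G^1_\alpha(u),\qquad \varphi_\alpha(e)=\min\{G_\alpha(e),1\}.
$$

**Theorem 2.** The function $G_\alpha/\alpha$ is an admissible merging function, both for independent and for co-valid e-variables. In particular, $\varphi_\alpha$ is valid at level $\alpha$ for these classes. Moreover, $\varphi_\alpha(e)=1$ whenever

$$
\max_{0\le t\le1}\ \prod_i(1-t+te_i)\ \ge\ \max(1,e_1,\dots,e_n)/\alpha .
$$

Thus the test also keeps pace with the best constant bet chosen in hindsight, however small $\alpha$ is.

### Optimal power

For $M\ge1$, let $\mathcal Q_M$ be the set of laws $Q$ of a variable $e\ge0$ such that, with $u=e-1$,

$$
\mathbb E_Qu>0,\qquad \mathbb E_Qu^2\ge1/M,\qquad \mathbb E_Qu^4\le M .
$$

Let $\lambda_Q$ maximize $\mathbb E_Q\log(1+\lambda u)$ over $[0,1]$. Let $P_Q$ have density $1/(1+\lambda_Qu)$ with respect to $Q$, with any missing mass placed at $e=0$. The first-order condition for $\lambda_Q$ shows that $P_Q$ is a probability law with mean 1, and that no mass is missing if $\lambda_Q<1$. This is the null law closest to $Q$ in relative entropy.

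Taking expectations over $n$ i.i.d. observations, define the *regret* of a test $\psi$ by

$$
\operatorname{Reg}_n(\psi,Q)=\max\{\mathbb E_Q\psi':\ \mathbb E_{P_Q}\psi'\le\alpha\}-\mathbb E_Q\psi .
$$

The competing test $\psi'$ knows $Q$ and need only be valid for the single null law $P_Q$. In particular, no valid test has power at $Q$ exceeding that of $\psi$ by more than $\operatorname{Reg}_n(\psi,Q)$.

**Theorem 3.** For all $\alpha\in(0,1)$ and $M\ge1$, there is $C=C(\alpha,M)$ such that, for all $n$,

$$
\sup_{Q\in\mathcal Q_M}\operatorname{Reg}_n(\varphi_\alpha,Q)\le\frac Cn .
$$

The same bound holds for the test $T^{1,b}_\alpha(u)$ when $b\le M$ and $Q\in\mathcal Q_M$ is supported in $[0,1+b]$.

The test $\varphi_\alpha$ does not use $M$, and no smoothness or non-lattice condition is needed. Applied to $e_i=X_i/\mu$, the second statement gives

$$
\mathbb P(\ell_\alpha>\mu)\ge\mathbb P(\ell'>\mu)-C/n
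$$

for i.i.d. data in $[0,1]$, every $\mu$ below the true mean, and every lower $(1-\alpha)$-confidence bound $\ell'$ valid for all such data. Here $C$ depends only on $\alpha$ and on positive lower bounds for $\mu$ and $\sigma$.

**Theorem 4.** Fix $\alpha\in(0,1)$. There is $c>0$ such that the following hold for all sufficiently large $n$ and every test $\psi$ valid at level $\alpha$ for i.i.d. e-variables.

(a) $\sup_{Q\in\mathcal Q_{16}}\operatorname{Reg}_n(\psi,Q)\ge c/n$.

(b) If $\psi$ is valid at level $\alpha$ for sequential e-variables with values in $\{0,1,2\}$, then $\operatorname{Reg}_n(\psi,Q_1)\ge c(\log n)/n$. Here $Q_1\in\mathcal Q_{16}$ gives $0,1,2$ the probabilities $\frac{1-n^{-1/2}}4,\ \frac12,\ \frac{1+n^{-1/2}}4$.

(c) If $\psi$ is symmetric, coordinatewise nondecreasing and $\{0,1\}$-valued, then $\sup_{Q\in\mathcal Q_{16}}\operatorname{Reg}_n(\psi,Q)\ge c/\sqrt n$.

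So the minimax regret has order exactly $1/n$. Part (c) covers Gaffke's test and its symmetric monotone admissible improvements in [6]. Part (b) covers every martingale betting test, randomized or not, including those of [5, 16]. For large $n$, the test $\varphi_\alpha$ is strictly more powerful at $Q_1$ than every such test, even one designed for $Q_1$.

Informally, one extra observation adds order $1/n$ to the power at a local alternative. The three rates therefore correspond to a bounded number, order $\log n$, and order $\sqrt n$ of wasted observations, in the spirit of Hodges and Lehmann [3].

### Betting is not a complete class

One might hope to extend Wang's theorem by showing that every merging function for independent e-values is dominated by a leave-one-out bet. This fails by essentially the largest possible factor.

**Theorem 5.** Every merging function for $n$ independent e-variables is dominated by a leave-one-out bet with initial capital $2^n$. There is an increasing one for which every dominating leave-one-out bet has initial capital at least

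$$
\frac1{2(n+1)}\binom n{\lfloor n/2\rfloor}\asymp \frac{2^n}{n^{3/2}} .
$$

We do not classify all admissible merging functions for independent e-values. Theorem 3 shows that, against the alternatives in $\mathcal Q_M$, none of them can improve the power of $\varphi_\alpha$ by more than $C/n$.

## 3. Exact properties

Since $\sum_ku_k\Pi_k=\Pi'$,

$$
\sum_ku_kA_k=\Pi(1/a)-1,\qquad \sum_ku_kB_k=1-\Pi(-1/b). \tag{3}
$$

All factors $1+tu_i$ are nonnegative on $[-1/b,1/a]$ and positive in its interior.

**Lemma 6.** The map $\alpha\mapsto T^{a,b}_\alpha(u)$ is continuous and nondecreasing, and runs from 0 to 1.

*Proof.* Continuity and the endpoint values are clear. Order the coordinates so that $u_1\le\dots\le u_n$. For $j<k$,

$$
\Pi_k(t)-\Pi_j(t)=t(u_j-u_k)\prod_{i\ne j,k}(1+tu_i),
$$

so $A_k\le A_j$ and $B_k\ge B_j$. Hence $q_k=B_k/(A_k+B_k)$ is nondecreasing in $k$.

The $k$th minimum in (2) equals $\alpha A_k$ for $\alpha\le q_k$, and $(1-\alpha)B_k$ otherwise. So $T$ is piecewise linear in $\alpha$. By (3), each of its slopes is one of the numbers

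$$
g_j=\Pi(1/a)-\sum_{k\le j}u_k(A_k+B_k),\qquad 0\le j\le n .
$$

The negative $u_k$ come first, so this sequence is first nondecreasing and then nonincreasing. Its end values are $g_0=\Pi(1/a)\ge0$ and $g_n=\Pi(-1/b)\ge0$. Hence every $g_j\ge0$. ∎

Fix $\alpha\in(0,1)$. Let $w(t)=1-\alpha$ for $t<0$ and $w(t)=-\alpha$ for $t\ge0$. With integrals over $[-1/b,1/a]$, put

$$
D_k=\int w\,\Pi_k=(1-\alpha)B_k-\alpha A_k,\qquad D=\int w\,\Pi,\qquad J_k=\int|t\,w|\,\Pi_k>0 .
$$

Since $\Pi=(1+tu_k)\Pi_k$ and $tw(t)\le0$,

$$
D_k=D+u_kJ_k. \tag{4}
$$

The $k$th minimum in (2) equals both $(1-\alpha)B_k-(D_k)_+$ and $\alpha A_k-(D_k)_-$. By (3),

$$
T=1-(1-\alpha)\Pi(-1/b)-\sum_{k:\,D_k>0}u_kD_k=\alpha\Pi(1/a)+\sum_{k:\,D_k<0}u_kD_k. \tag{5}
$$

**Proof of Theorem 1(i) and (ii).** Lemma 6 gives the assertions about $\alpha$. For monotonicity in $\mu$, fix $\alpha\in(0,1)$. The substitutions $t=1/(\mu+y)$ and $t=-1/(1-\mu+y)$ give

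$$
A_k=\int_0^\infty\frac{\prod_{i\ne k}(x_i+y)}{(\mu+y)^{n+1}}\,dy,\qquad
B_k=\int_0^\infty\frac{\prod_{i\ne k}(1-x_i+y)}{(1-\mu+y)^{n+1}}\,dy .
$$

These are smooth in $\mu$, and $\partial_\mu D_k=(n+1)J_k>0$. So $T$ is continuous in $\mu$, and each $D_k$ vanishes at most once. By (4),

$$
\partial_\mu(u_kD_k)=nu_kJ_k-D .
$$

Consider a value of $\mu$ at which no $D_k$ vanishes.

- Suppose $D\le0$. Then $D_k>0$ forces $u_k>0$, and hence $\partial_\mu(u_kD_k)\ge0$. Also $\Pi(-1/b)=\prod_i(1-x_i)/(1-\mu)^n$ is nondecreasing in $\mu$. The first formula in (5) gives $\partial_\mu T\le0$.
- Suppose $D\ge0$. Then $D_k<0$ forces $u_k<0$, and hence $\partial_\mu(u_kD_k)\le0$. Also $\Pi(1/a)=\prod_ix_i/\mu^n$ is nonincreasing in $\mu$. The second formula in (5) gives $\partial_\mu T\le0$.

This proves (i).

In (ii), the $k$th stake is bounded and does not depend on $X_k$, so $\mathbb E\,T_\alpha(X;\mu)=\alpha$. By (i),

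$$
\{p\le\alpha\}=\{U\le T_\alpha(X;\mu)\},\qquad \{\ell_\alpha>\mu\}=\{U<T_\alpha(X;\mu)\}.
$$

Both events have probability $\alpha$. Since $\ell_\alpha$ is nondecreasing in $\alpha$, the two-sided statement follows by subtraction. ∎

**Proof of Theorem 2.** Write $h_k=\min\{\alpha A_k,(1-\alpha)B^*_k\}$ and $S_{-k}=\sum_{i\ne k}u_i$. We have $\Pi_k(t)\le e^{tS_{-k}}$ on the range of integration. Thus $A_k\le3$ if $S_{-k}\le1$, and $B_k^*\le1/S_{-k}$ if $S_{-k}>0$. In particular, $0\le h_k\le3$.

If all $u_i\le0$, then $G_\alpha=\alpha\Pi(1)\in[0,\alpha]$. Otherwise let $b=u_m=\max_iu_i>0$. For this $b$, we have $B_k^*=B_k$ for $k\ne m$, and $B_m^*\ge B_m$. Therefore

$$
0\le G_\alpha-T^{1,b}_\alpha\le u_m\min\{h_m,\ B_m^*-B_m\}. \tag{6}
$$

Lemma 6 now gives $G_\alpha\ge0$.

Under co-validity, $\mathbb E[u_kh_k]\le0$, so $\mathbb EG_\alpha\le\alpha$. Equality holds for independent variables with mean 1. Every point of $[0,\infty)^n$ is an atom of some product of mean-one laws. So a function that dominates $G_\alpha/\alpha$ and is larger at one point cannot be a merging function. This proves admissibility.

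For the last assertion, let $t_*$ attain the maximum. The hypothesis gives $\Pi_k(t_*)\ge1/\alpha$ for every $k$, so every $b_k$ is positive. By log-concavity, for $t\in(-1/b_k,0]$,

$$
\Pi_k(t+t_*)\ge\Pi_k(t)\,\Pi_k(t_*)\ge\Pi_k(t)/\alpha .
$$

Integration gives $B_k^*\le\alpha(A_k+B_k^*)$, so $h_k=(1-\alpha)B_k^*$. With $b=\max_iu_i$, (3) yields

$$
G_\alpha\ge\alpha+(1-\alpha)\bigl(1-\Pi(-1/b)\bigr)=1 .
$$

∎

## 4. Two approximation lemmas

From now on, $c$ and $C$ denote positive constants that depend only on $\alpha$ and $M$ and may change from line to line.

The first lemma is deterministic. In it, all quantities of Sections 2 and 3 are computed from a vector $\xi$ in place of $u$.

**Lemma 7.** There are $K>|z|$, $\Delta_0\in(0,1)$ and $C$, depending only on $\alpha$, with the following property. Suppose that

$$
\Bigl|\sum_i\xi_i^2-1\Bigr|+\sum_i|\xi_i|^3\le\Delta\le\Delta_0 .
$$

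Put $W=\sum_i\xi_i$, $f=\mathbf 1\{W>z\}$ and $R=\Delta^{-1/3}/2$.

(a) For $|t|\le R$, we have $|\log\Pi(t)-(tW-t^2/2)|\le(t^2+|t|^3)\Delta$.

(b) Suppose $tW\le K|t|$. Each of $\Pi(t)$ and $\Pi_k(t)$ is at most $Ce^{-|t|}$, provided its factors are nonnegative. Under the same proviso, $|\Pi(t)-e^{tW-t^2/2}|\le C\Delta e^{-|t|/2}$.

(c) Let $H$ be $T^{a,b}_\alpha(\xi)$ with $a,b\le1/R$, or $G^a_\alpha(\xi)$ with $a\le1/R$. Then $(H-1)_+\le C\Delta^4$. If $|W|>K$, then $|H-f|\le C\Delta^4$. If $|W|\le K$ and $|W-z|>C\Delta$, then

$$
|H-f|\le C\Delta^4+C\sum_k\xi_k^2\,\mathbf 1\{|W-z|\le C|\xi_k|\}.
$$

*Proof.* Choose $K\ge|z|+2$ with $1/(K-1)<e^{-2}\min(\alpha,1-\alpha)$. Then choose $\Delta_0$ so small that $\Delta_0+\Delta_0^{2/3}\le1/4$ and $R\ge4(K+2)$. Note that

$$
|\xi_i|\le1/(2R),\qquad \sum_{i\ne k}\xi_i^2\ge3/4,\qquad e^{-R/2}\le C\Delta^4 .
$$

(a) Use $|\log(1+y)-y+y^2/2|\le|y|^3$ for $|y|\le1/2$.

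(b) Let $\widetilde\Pi$ be $\Pi$ or $\Pi_k$. Since $\log(1+y)\le y-y^2/3$ for $|y|\le1/2$,

$$
\log\widetilde\Pi(t)\le(K+1)|t|-t^2/4\qquad(|t|\le R).
$$

At $|t|=R$ this is at most $-R$. Concavity and $\log\widetilde\Pi(0)=0$ give $\log\widetilde\Pi(t)\le-|t|$ for $|t|\ge R$. This proves the first bound, which also holds for $e^{tW-t^2/2}$.

For $|t|\le R$, the second bound follows from (a) and $|e^x-e^y|\le|x-y|\max(e^x,e^y)$. For $|t|>R$, it follows from $e^{-|t|}\le C\Delta e^{-|t|/2}$.

(c) First let $H=T$, which lies in $[0,1]$ by Lemma 6.

Suppose $W>K$. Then $\Pi_k(t)\le e^{-(K-1)|t|}$ on $[-1/b,0]$, so $B_k\le1/(K-1)$. The inequality $\log(1+y)\ge y-y^2$ for $|y|\le1/2$ gives $\Pi_k\ge e^{-2}$ on $[0,1]$, so $A_k\ge e^{-2}$. Hence all $D_k<0$. By (5) and (b),

$$
1-T=(1-\alpha)\Pi(-1/b)\le Ce^{-R}.
$$

Symmetrically, if $W<-K$, then all $D_k>0$ and $T=\alpha\Pi(1/a)\le Ce^{-R}$.

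Suppose $|W|\le K$. By (b), we have $J_k\le C$, both $\Pi(-1/b)$ and $\Pi(1/a)$ are at most $Ce^{-R}$, and $D$ is within $C\Delta$ of

$$
\int_{\mathbb R}w(t)e^{tW-t^2/2}\,dt=\sqrt{2\pi}\,e^{W^2/2}\bigl(\Phi(-W)-\alpha\bigr).
$$

If $W-z>C\Delta$ with $C$ large enough, it follows that $D\le-c(W-z)$. By (4), $D_k>0$ then forces $W-z\le C\xi_k$ and $0<\xi_kD_k\le C\xi_k^2$. The first formula in (5) gives the claim. If $z-W>C\Delta$, the second formula gives it in the same way.

Now let $H=G$. If all $\xi_i\le0$, then $-W\ge2R\sum_i\xi_i^2>K$, and $G=\alpha\Pi(1/a)\le Ce^{-R}$. Otherwise compare $G$ with $T$ for $b=\xi_m=\max_i\xi_i\le1/R$. If $W<-K$, then $D_m>0$, so $G=T$. If $W\ge-K$, then (b) gives $B_m^*-B_m\le Ce^{-R}$, so $0\le G-T\le Ce^{-R}$ by (6). The claims for $G$ follow from those for $T$. ∎

For i.i.d. $u_1,\dots,u_n$ and $s>0$, put

$$
\xi_i=\frac{u_i}{s\sqrt n},\qquad W=\sum_i\xi_i,\qquad
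\Delta=\frac1{\sqrt n}+\Bigl|\sum_i\Bigl(\xi_i^2-\frac1n\Bigr)\Bigr|+\sum_i\min(\xi_i^2,|\xi_i|^3). \tag{7}
$$

If $\Delta\le\Delta_0$, then all $|\xi_i|<1$, so the hypothesis of Lemma 7 holds.

**Lemma 8.** Suppose $s^2=\mathbb Eu_1^2\ge c$ and $\mathbb Eu_1^4\le C$. Then $\mathbb E\Delta^2\le C/n$. If also $\mathbb Eu_1=0$, then for all $x\in\mathbb R$ and $y\ge1$,

$$
\mathbb E\bigl[\Delta\,\mathbf 1\{|W-x|\le y\Delta\}\bigr]\le\frac{Cy}n,\qquad
\sum_k\mathbb E\bigl[|\xi_k|^3\,\mathbf 1\{|W-x|\le y|\xi_k|\}\bigr]\le\frac{Cy}n .
$$

*Proof.* We have $\sum_i\mathbb E\xi_i^4\le C/n$ and $\sum_i\mathbb E|\xi_i|^3\le C/\sqrt n$. The bound on $\mathbb E\Delta^2$ follows by independence.

In the centred case, the Berry–Esseen theorem shows that a sum of at least $n/3$ of the $\xi_i$ lies in a given interval of length $l$ with probability at most $C(l+n^{-1/2})$. Conditioning on $\xi_k$ gives the last inequality.

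For the remaining inequality, split the indices into two halves. Define $\Delta_1,\Delta_2$ as in (7), with the sums restricted to the respective half. Then $\Delta\le2\max(\Delta_1,\Delta_2)$, so

$$
\Delta\,\mathbf 1\{|W-x|\le y\Delta\}\le\sum_{j=1}^2 2\Delta_j\,\mathbf 1\{|W-x|\le2y\Delta_j\}.
$$

Given half $j$, the $j$th event on the right has probability at most $Cy\Delta_j$. Finally, $\mathbb E\Delta_j^2\le C/n$. ∎

**Proof of Theorem 1(iii).** Fix $y\in\mathbb R$. Put $\mu_n=\mu+y/\sqrt n$, and use (7) with $u_i=X_i-\mu_n$ and $s=\sigma$. Then $\Delta\to0$ in probability, $\max_i|\xi_i|\to0$, and $W$ has a continuous limit law. Lemma 7(c) gives $T_\alpha(X;\mu_n)-\mathbf 1\{W>z\}\to0$ in probability.

Hence, for each $y$, the symmetric difference of the events

$$
\{\sqrt n(\ell_\alpha-\mu)>y\}\quad\text{and}\quad\{\sqrt n(\bar X_n-\mu)-z\sigma>y\}
$$

has probability tending to 0. The sequence $\sqrt n(\bar X_n-\mu)$ is tight. Applying this statement on an arbitrarily fine finite grid of values of $y$ proves the claim. ∎

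## 5. Proof of Theorem 3

Regret is at most 1, so we may assume that $n$ is large in terms of $\alpha$ and $M$. Let $H$ be $G_\alpha$ or $T_\alpha^{1,b}$, let $\varphi=\min(H,1)$, and let $\delta=\mathbb E_Qu$.

We shall use (7) with $c\le s\le C$. After rescaling, $a$ and $b$ are at most $C/\sqrt n$, whereas $1/R\ge2n^{-1/6}$. So Lemma 7(c) applies to $H$ on the event $\mathcal G=\{\Delta\le\Delta_0\}$.

### Distant alternatives: $\delta\ge n^{-1/4}$

Take $s^2=\mathbb E_Qu^2$. Under $Q$, the variable $W$ has mean at least $cn^{1/4}$ and fourth central moment at most $C$. Hence $Q(W\le K)\le C/n$. By Lemma 8, $Q(\mathcal G^c)\le C/n$. On $\mathcal G\cap\{W>K\}$, Lemma 7 gives $1-\varphi\le C\Delta^4\le C\Delta^2$. Thus $\mathbb E_Q\varphi\ge1-C/n$, which suffices.

### Close alternatives: $\delta<n^{-1/4}$

**Step 1: the likelihood ratio.** For $0\le\lambda\le1/2$, the Cauchy–Schwarz inequality gives

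$$
\mathbb E_Q\frac{u^2}{1+\lambda u}\ge\frac{(\mathbb E_Qu^2)^2}{\mathbb E_Q[u^2(1+\lambda u)]}\ge c .
$$

The derivative of $\mathbb E_Q\log(1+\lambda u)$ is $\delta-\lambda\,\mathbb E_Q[u^2/(1+\lambda u)]\le\delta-c\lambda$. Hence $\lambda:=\lambda_Q$ satisfies $0<\lambda\le Cn^{-1/4}\le1/2$.

For $P=P_Q$ we therefore have $dQ/dP=1+\lambda u$, $\mathbb E_Pu=0$ and $\mathbb E_Pu^4\le2M$. Also $s^2:=\mathbb E_Pu^2\in[c,C]$. Use (7) with this $s$.

Under $Q$, the mean of $\sum_i\xi_i^2$ is $1+\lambda\mathbb E_Pu^3/s^2=1+O(n^{-1/4})$. Recentring this sum gives $\Delta\le\Delta'+Cn^{-1/4}$, where $\mathbb E_Q\Delta'^2\le C/n$ as in Lemma 8. Consequently,

$$
\mathbb E_P\min(\Delta,1)^4+\mathbb E_Q\min(\Delta,1)^4\le\frac Cn,\qquad P(\mathcal G^c)+Q(\mathcal G^c)\le\frac Cn. \tag{8}
$$

Put

$$
\tau=\lambda s\sqrt n,\qquad L=\prod_i(1+\tau\xi_i)=\frac{dQ^n}{dP^n},\qquad L_0=e^{\tau W-\tau^2/2},\qquad \kappa=e^{\tau z-\tau^2/2}.
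$$

Then $\kappa\le Ce^{-\tau}$ and $f=\mathbf 1\{W>z\}=\mathbf 1\{L_0>\kappa\}$.

The key point is that $\mathbb E_PH=\alpha$ *exactly*, so $\mathbb E_P\varphi=\alpha-\mathbb E_P(H-1)_+$. For any test $\psi'$ with $\mathbb E_P\psi'\le\alpha$, we obtain

$$
\begin{aligned}
\mathbb E_Q(\psi'-\varphi)&=\mathbb E_P[(\psi'-\varphi)(L-\kappa)]+\kappa\,\mathbb E_P(\psi'-\varphi)\\
&\le\mathbb E_P\bigl[\,|L-\kappa|\,|\varphi-\mathbf 1\{L>\kappa\}|\,\bigr]+C\,\mathbb E_P(H-1)_+ .
\end{aligned}\tag{9}
$$

By (8), the event $\mathcal G^c$ contributes at most $C/n$ to the first term. On $\mathcal G$, we use

$$
|\varphi-\mathbf 1\{L>\kappa\}|\le|\varphi-f|+|f-\mathbf 1\{L>\kappa\}|
$$

and treat the two parts separately.

**Step 2: the part $|L-\kappa|\,|\varphi-f|$.** If $|W|\le K$, Lemma 7(b) and the mean value theorem give, uniformly in $\tau$,

$$
|L-\kappa|\le|L-L_0|+|L_0-\kappa|\le C\Delta+C|W-z| .
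$$

Also $|\varphi-f|\le\min(1,|H-f|)$. By Lemma 7(c), on $\mathcal G$,

$$
|L-\kappa|\,|\varphi-f|\le C(L+\kappa)\Delta^4+C\Delta\,\mathbf 1\{|W-z|\le C\Delta\}+C\sum_k|\xi_k|^3\,\mathbf 1\{|W-z|\le C|\xi_k|\}.
$$

By (8) and Lemma 8, the $P$-expectation of this over $\mathcal G$ is at most $C/n$.

**Step 3: the part $|L-\kappa|\,|f-\mathbf 1\{L>\kappa\}|$.** Suppose the two indicators differ. Then $\kappa$ lies between $L$ and $L_0$. Moreover, either $L\le\kappa$ or $W\le z$. In both cases $\max(L,\kappa)\le Ce^{-\tau}$, using Lemma 7(b) in the second case.

If $\tau>R$, this gives $|L-\kappa|\le C\Delta^4$. If $\tau\le R$, Lemma 7(a) shows that both $|\log(L/\kappa)|$ and $|\log(L_0/\kappa)|=\tau|W-z|$ are at most $(\tau^2+\tau^3)\Delta$. So on $\mathcal G$ this part is at most

$$
C\Delta^4+Ce^{-\tau}(\tau^2+\tau^3)\,\Delta\,\mathbf 1\{|W-z|\le(1+\tau+\tau^2)\Delta\}.
$$

By (8) and Lemma 8, its expectation over $\mathcal G$ is at most $C/n$, uniformly in $\tau$.

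**Step 4: the overshoot $\mathbb E_P(H-1)_+$.** This vanishes for $H=T$. For $H=G_\alpha$, the contribution of $\mathcal G$ is at most $C/n$, by Lemma 7(c) and (8).

On $\mathcal G^c$ we work with the unscaled $u_i$. By (6) and Lemma 6,

$$
(G_\alpha-1)_+\le\max_k|u_k|h_k .
$$

Let $V=\sum_i\min(u_i^2,1)$. By the Cauchy–Schwarz inequality,

$$
\mathbb E_P\min(u^2,1)\ge s^4/\mathbb E_P\max(u^2,u^4)\ge2c_1
$$

for some $c_1=c_1(M)>0$. Hoeffding's inequality gives $P(V<c_1n)\le e^{-cn}$. Since $h_k\le3$ and $\mathbb E_P\max_ku_k^2\le Cn$, the event $\{V<c_1n\}$ contributes at most $C\sqrt n\,e^{-cn}$.

Suppose $V\ge c_1n$. If $S_{-k}>\sqrt n$, then $h_k\le B_k^*\le n^{-1/2}$. Otherwise, the inequality $\log(1+y)\le y-\min(y^2,1)/4$, valid for $y>-1$, gives

$$
h_k\le A_k\le\int_0^1\exp\bigl(t\sqrt n-t^2(c_1n-1)/4\bigr)\,dt\le\frac C{\sqrt n}.
$$

Thus $(G_\alpha-1)_+\le C\max_k|\xi_k|\le C(1+\sum_k\xi_k^4)$. The expectation of this bound over $\mathcal G^c$ is at most $CP(\mathcal G^c)+C/n\le C/n$.

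Every term in (9) is now bounded by $C/n$. ∎

## 6. Proof of Theorem 4

For parts (a) and (b), let $P$ give $u=-1,0,1$ the probabilities $\frac14,\frac12,\frac14$. Expectations are under $P^n$. Put

$$
v_i=u_i^2-\tfrac12,\qquad S_k=\sum_{i\le k}u_i,\qquad S=S_n,\qquad N=\sum_iv_i .
$$

Note that $|v_i|=\frac12$ and $\mathbb Ev_i=\mathbb E[u_iv_i]=0$.

For $j=1,2$, let $\lambda_j=j/\sqrt n$ and $dQ_j=(1+\lambda_ju)\,dP$. Then $Q_j\in\mathcal Q_{16}$ and $P_{Q_j}=P$. On $\{-1,0,1\}$ we have

$$
\log(1+\lambda_ju)=\gamma_j(u-\theta_ju^2),\qquad\gamma_j\sim\frac j{\sqrt n},\quad\theta_j\sim\frac j{2\sqrt n}.
$$

The logarithm of the likelihood ratio $L_j=dQ_j^n/dP^n$ has a nondegenerate normal limit. So the Neyman–Pearson critical value $\kappa_j$ has a finite positive limit, and

$$
\log(L_j/\kappa_j)=\gamma_jY_j,\qquad Y_j=S-\theta_jN-y_j,\qquad y_j=O(\sqrt n),
$$

where $y_j$ is deterministic.

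Write $r_j=\operatorname{Reg}_n(\psi,Q_j)$. Apply the identity in the first line of (9) to the Neyman–Pearson test and $\psi$. This gives

$$
r_j\ge c\,\mathbb E\Bigl[\,|\mathbf 1\{Y_j>0\}-\psi|\,\min\Bigl(\frac{|Y_j|}{\sqrt n},1\Bigr)\Bigr]+c\,(\alpha-\mathbb E\psi), \tag{10}
$$

where both terms are nonnegative.

### Part (a)

By the central limit theorem, with probability at least $c$ we have $|N|\le C\sqrt n$ and

$$
|Y_1-Y_2|=|(\theta_2-\theta_1)N+y_2-y_1|\ge4 .
$$

Given such an $N$, the sum $S$ is a simple random walk with $N+n/2$ steps. It has a value of the right parity, of size $O(\sqrt n)$, at which $Y_1$ and $Y_2$ have opposite signs and absolute values at least 1. By Stirling's formula, this value has conditional probability at least $c/\sqrt n$.

On that event, $\sum_j|\mathbf 1\{Y_j>0\}-\psi|=1$. Now (10) gives $r_1+r_2\ge c/n$. ∎

### Part (b)

We perturb $P^n$ into a sequential null law whose conditional variance is raised when the partial sum is below the critical value and lowered when it is above.

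Write $r=r_1$. Choose $y\in\mathbb Z+\frac12$ with $|y-y_1|\le\frac12$, and put $f=\mathbf 1\{S>y\}$ and $\rho=|S-y|$.

**Step 1: small regret forces $\psi$ to be close to $f$.** Let $\Lambda=1+2\theta_1|N|$. If $\rho>\Lambda$, then $f=\mathbf 1\{Y_1>0\}$ and $|Y_1|\ge\rho/2$. In the notation of (7) with $s^2=\frac12$, we have $\Lambda\le C\sqrt n\,\Delta$. So Lemma 8 gives $\mathbb E[\Lambda\mathbf 1\{\rho\le\Lambda\}]\le C/\sqrt n$. Together with (10), this yields

$$
\mathbb E\bigl[\,|f-\psi|\min(\rho,\sqrt n)\bigr]\le C\sqrt n\,r+C/\sqrt n. \tag{11}
$$

**Step 2: a sequential null law.** Let $m_k=n-k+1$ and $I=\{k:\sqrt n\le m_k\le n/2\}$. Define

$$
Z=\sum_{k\in I}\frac{(y-S_{k-1})\,v_k}{m_k}.
$$

Its partial sums form a martingale with increments of size at most $\sqrt n$. Let $Z^*$ be their largest absolute value. The inequalities of Doob, Burkholder and Minkowski give

$$
\|Z^*\|_4^2\le C\sum_{k\in I}\frac{\|y-S_{k-1}\|_4^2}{m_k^2}\le C\sqrt n .
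$$

Let $Z'$ be the final value of this martingale when it is stopped on first exceeding $\sqrt n$ in absolute value. Then $|Z'|\le2\sqrt n$, and

$$
\mathbb E|Z-Z'|\le2\,\mathbb E[Z^*\mathbf 1\{Z^*>\sqrt n\}]\le C/\sqrt n. \tag{12}
$$

Thus $1+Z'/(4\sqrt n)$ is a probability density with respect to $P^n$. The $k$th increment of its density martingale is a predictable multiple of $v_k$. Since $\mathbb Eu_k=\mathbb E[u_kv_k]=0$, each $u_k$ has conditional mean zero given the past under the new law.

Sequential validity of $\psi$ therefore gives $\mathbb E[\psi(1+Z'/(4\sqrt n))]\le\alpha$. By (10),

$$
\mathbb E[\psi Z']\le4\sqrt n\,(\alpha-\mathbb E\psi)\le C\sqrt n\,r. \tag{13}
$$

**Step 3: $f$ is correlated with $Z'$.** Fix $k\in I$. Let $S'=S-u_k$ and $p_\pm=\mathbb P(S'=y\pm\frac12)$. Averaging over $u_k$ gives

$$
\mathbb E[fv_k\mid u_i,\ i\ne k]=\tfrac18\bigl(\mathbf 1\{S'=y-\tfrac12\}-\mathbf 1\{S'=y+\tfrac12\}\bigr).
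$$

By exchangeability, $\mathbb E[S_{k-1}\mid S']=\beta S'$, where $\beta=(k-1)/(n-1)\in[\frac12,1]$. Hence

$$
\mathbb E[f\,(y-S_{k-1})\,v_k]=\tfrac18\Bigl((1-\beta)\,y\,(p_--p_+)+\tfrac\beta2(p_-+p_+)\Bigr).
$$

The variable $S'+n-1$ is binomial with parameters $2n-2$ and $\frac12$. Symmetry and unimodality give $y(p_--p_+)\ge0$. Since $y=O(\sqrt n)$, we also have $p_\pm\ge c/\sqrt n$.

Now $\sum_{k\in I}1/m_k\sim\frac12\log n$. Summing over $k$ and using (12), we obtain

$$
\mathbb E[fZ']\ge c_0\frac{\log n}{\sqrt n} \tag{14}
$$

for some $c_0=c_0(\alpha)>0$ and all large $n$.

**Step 4: an upper bound for $\mathbb E[(f-\psi)Z']$.** Write $Z=Z^{(1)}+(y-S)Z^{(2)}$, where

$$
Z^{(1)}=\sum_{k\in I}\frac{v_k(u_k+\dots+u_n)}{m_k},\qquad Z^{(2)}=\sum_{k\in I}\frac{v_k}{m_k}.
$$

The $k$th term of $Z^{(1)}$ has mean zero given $u_{k+1},\dots,u_n$. So the terms are orthogonal, and

$$
\mathbb E(Z^{(1)})^2=\sum_{k\in I}\frac1{8m_k}\le C\log n .
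$$

Hoeffding's inequality gives $\mathbb P(|Z^{(2)}|>1)\le2e^{-c\sqrt n}$.

Fix $\eta\in(0,1)$. When $|Z^{(2)}|\le1$, we have $|Z|\le|Z^{(1)}|+\rho$, and hence

$$
\min(|Z|,2\sqrt n)\le\frac2\eta\min(\rho,\sqrt n)+2|Z^{(1)}|\,\mathbf 1\{\rho<\eta|Z^{(1)}|\}.
$$

The variable $Z^{(1)}$ depends only on the $u_i$ with $i>n/2$. Given these, every atom of $S$ has mass at most $C/\sqrt n$. So the last term has expectation at most $C(\eta\log n+\sqrt{\log n})/\sqrt n$.

Finally, $|Z'|\le\min(|Z|,2\sqrt n)+|Z-Z'|$. Using (11) and (12),

$$
\mathbb E[(f-\psi)Z']\le\frac C\eta\Bigl(\sqrt n\,r+\frac1{\sqrt n}\Bigr)+C\,\frac{\eta\log n+\sqrt{\log n}}{\sqrt n},
$$

with $C$ independent of $\eta$. By (13) and (14), the left side is at least $c_0(\log n)/\sqrt n-C\sqrt n\,r$. Choose $\eta$ so that $C\eta\le c_0/2$. For large $n$, it follows that $r\ge c(\log n)/n$. ∎

### Part (c)

Let $j=\lfloor2n/5\rfloor$, and let $Y$ be binomial with parameters $n$ and $q$. By continuity, for large $n$ there is $q\in(\frac13,\frac12)$ such that

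$$
\mathbb P(Y>j)+\tfrac12\mathbb P(Y=j)=\alpha .
$$

Chebyshev's inequality gives $|j-nq|\le C\sqrt n$.

Let $P$ and $Q$ be the laws on $\{0,1/q\}$ that give $1/q$ the probabilities $q$ and $q+n^{-1/2}$, respectively. Then $Q\in\mathcal Q_{16}$ and $P_Q=P$. Let $Y$ count the nonzero observations. The Neyman–Pearson test rejects when $Y>j$, and rejects with probability $\frac12$ when $Y=j$.

A symmetric, nondecreasing, $\{0,1\}$-valued test is a threshold test in $Y$ on these data. To have level $\alpha$, it must accept whenever $Y\le j$. Its regret is therefore at least $\frac12Q(Y=j)\ge c/\sqrt n$. ∎

## 7. Proof of Theorem 5

Independent e-variables can put probability $\prod_i\min(1,1/e_i)$ on any given point $e$. So every merging function satisfies

$$
F(e)\le\prod_i\max(1,e_i)\le2^n\prod_i\frac{1+e_i}2 .
$$

The right side is a martingale bet with initial capital $2^n$.

The lower bound adapts the parity games that separate local from no-signalling correlations in the theory of Bell inequalities [8, 9].

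**The function.** Let $m=\lfloor n/2\rfloor$. Let $\Gamma$ be the vector space over $\mathbb F_2$ with a basis $(g_S)$ indexed by the $m$-element subsets $S$ of $\{1,\dots,n\}$. Choose $r>1$ so large that $(1-1/r)^{-n}\le1+1/n$. Assign to the elements $x\in\Gamma$ distinct values $\nu(x)\in\{r,r^2,\dots\}$.

Call a pair $(S,x)$ with $x\in\Gamma^S$ *winning* if $|S|=m$ and $\sum_{i\in S}x_i=g_S$. Define the increasing function

$$
F(e)=\frac1{n+1}\sum_{(S,x)\text{ winning}}\ \prod_{i\in S}\nu(x_i)\,\mathbf 1\{e_i\ge\nu(x_i)\}.
$$

**Validity under independence.** Summing a geometric series gives $\sum_{x\in\Gamma}\nu(x)\mathbf 1\{t\ge\nu(x)\}\le t/(1-1/r)$ for $t\ge0$. So, for an e-variable $E_i$, the numbers

$$
(1-1/r)\,\nu(x)\,\mathbb P(E_i\ge\nu(x)),\qquad x\in\Gamma,
$$

are bounded above by the entries of a probability vector $p_i$ on $\Gamma$.

Draw $x_i\sim p_i$ independently. For independent $E_i$, the expectation $\mathbb EF$ is at most $1/n$ times the expected number of $m$-element sets $S$ with $\sum_{i\in S}x_i=g_S$. There are always at most $n$ such sets, because the corresponding $g_S$ are linearly independent and lie in the span of $x_1,\dots,x_n$. Hence $\mathbb EF\le1$.

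**A co-valid law under which $F$ is large.** For $x\in\Gamma^S$, set

$$
\omega(S,x)=\begin{cases}|\Gamma|^{-|S|}&\text{if }|S|<m,\\ |\Gamma|^{1-m}&\text{if }(S,x)\text{ is winning},\\ 0&\text{otherwise.}\end{cases}
$$

Place mass $\omega(S,x)/\prod_{i\in S}\nu(x_i)$ at the point with $e_i=\nu(x_i)$ for $i\in S$ and $e_i=0$ elsewhere. For $|S|\le m$ we have $\sum_x\omega(S,x)=1$. So the total mass lies between 1 and $(1+1/r)^n\le2$, and the integral of $F$ is at least $\binom nm/(n+1)$.

For $k\notin S$,

$$
\sum_{x_k\in\Gamma}\omega\bigl(S\cup\{k\},(x,x_k)\bigr)\le\omega(S,x).
$$

In the case $|S|=m-1$, this holds because exactly one choice of $x_k$ is winning. The inequality says that, on each line parallel to the $k$th axis, the integral of $e_k$ is at most the mass at $e_k=0$. The normalized measure is therefore the law of co-valid e-variables.

Under this law, a leave-one-out bet has expectation at most its initial capital, whereas $\mathbb EF\ge\binom nm/(2(n+1))$. ∎
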